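# Almost all Ehrhart coefficients of an order polytope can be negative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Tsuchiya found $d$-dimensional order polytopes with about $d/4$ negative Ehrhart coefficients. We show that the maximum number is $d-O(d^{2/3})$, and that at least $\frac12\log_2d-5$ coefficients are always positive. In dimension $d$, every number of negative coefficients from $0$ to $(1-o(1))d$ occurs, and the large-scale sign pattern can be prescribed. We also address a question of Liu and Tsuchiya on high-degree terms. The six highest coefficients are always positive, while for $d\ge22$ each of the coefficients of $t,\dots,t^{d-14}$ can be negative.

## 1. Introduction

Let $P$ be a poset with $d$ elements. Its order polytope [St86] is the $d$-dimensional polytope of order-preserving maps $P\to[0,1]$. Its Ehrhart polynomial
$$E_P(t)=\sum_{j=0}^d c_j(P)\,t^j$$
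counts order-preserving maps $P\to\{0,\dots,t\}$. Let $\nu(d)$ be the largest number of negative coefficients of $E_P$ over all $d$-element posets.

### Previous results

Let $Q_q$ be the poset in which one element is covered by $q$ others. Stanley observed that $c_1(Q_{20})<0$. Liu and Tsuchiya [LT] proved that, for $1\le k<d$, the coefficient $c_{d-k}(Q_{d-1})$ is negative exactly when $k\ge20$ and $4\mid k$. This gives
$$\nu(d)\ge\lfloor (d-1)/4\rfloor-4.$$
It also gives an order polytope of dimension $4\ell+17$ with exactly $\ell$ negative coefficients, which answered a question of Hibi.

They further showed that $\nu(d)>0$ for $d\ge14$ and that $\nu(d)=0$ for $d\le11$. Liu, Xin and Zhang [LXZ] showed by computer that $\nu(12)=\nu(13)=0$. The remaining question in [LT] asks whether higher-degree coefficients, such as the third highest, can be negative in every sufficiently large dimension.

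A computation of Liu, Tao and Xin [LTX2, Lemma 2.2] amounts to an *order polynomial* $E_P(t-1)$ with about half of its coefficients negative. I know of no earlier family of posets with a limiting proportion of negative coefficients above $1/2$.

For general lattice polytopes, all of $c_1,\dots,c_{d-2}$ can be negative [HHTY], even for smooth polytopes [CLNP], and every sign pattern on these coefficients occurs [LTX1]. Those constructions let the volume grow in a fixed dimension, which is impossible for order polytopes.

### New results

**Theorem A.** For all sufficiently large $d$,
$$d-9d^{2/3}\ \le\ \nu(d)\ \le\ d-\tfrac12\log_2d+6 .$$
In particular $\nu(d)/d\to1$, but $d-\nu(d)\to\infty$.

**Theorem B.** Let $\varepsilon>0$ and let $d$ be sufficiently large. For every integer $0\le\ell\le(1-\varepsilon)d$, some $d$-dimensional order polytope has exactly $\ell$ negative Ehrhart coefficients.

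Thus the least dimension in Hibi's question is $(1+o(1))\ell$.

**Theorem C.** Let $U\subseteq[0,1]$ be a finite union of intervals, let $\varepsilon>0$, and let $d$ be sufficiently large. There is a $d$-element poset $P$ such that, apart from at most $\varepsilon d$ indices $j$, we have $c_j(P)<0$ when $j/d\in U$ and $c_j(P)>0$ when $j/d\notin U$.

**Theorem D.**

(a) For every $d$-element poset $P$ and $0\le k\le\min(5,d)$, we have $c_{d-k}(P)\ge\binom dk c_d(P)>0$.

(b) For $d\ge22$ and $14\le k\le d-1$, some $d$-element poset $P$ has $c_{d-k}(P)<0$.

Theorem D answers the question of [LT] for every coefficient $c_{d-k}$ except those with $6\le k\le13$. For the third highest coefficient the answer is no.

The main idea is as follows. Only a quarter of the coefficients of $E_{Q_q}$ are negative, but for $q\equiv1\pmod4$ this polynomial is close, on a long interval, to a positive multiple of $\cos2\pi t-1$. So most of its *values* there are negative. Taking the product with a large unit cube converts signs of values into signs of coefficients. Products with dilated cubes were used to produce negative coefficients in [HHTY, CLNP].

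## 2. Preliminaries

Ehrhart polynomials multiply under disjoint union of posets. The $N$-element antichain $A_N$ has Ehrhart polynomial $(1+t)^N$, and the $a$-element chain has Ehrhart polynomial $\binom{t+a}a=\prod_{b=1}^a(1+t/b)$.

We use the following facts about the order polynomial $\Omega_P(t)=E_P(t-1)$; see [EC1, §3.15].

- $\Omega_P(t)=\sum_{r=0}^{d-1}h_r\binom{t+d-1-r}{d}$, with $h_0=1$ and all $h_r\ge0$.
- $(-1)^d\Omega_P(-t)$ counts strictly order-preserving maps $P\to\{1,\dots,t\}$.
- If all maximal chains have $e$ elements, then $h_r=h_{d-e-r}$.

Bernoulli numbers are $B_l=B_l(0)$. For even $l\ge0$,
$$B_l=(-1)^{l/2+1}\,2\,l!\,\zeta(l)/(2\pi)^l.\tag{1}$$
For a power series $f=\sum f_rt^r$, put $f^\sharp(x)=\sum|f_r|x^r$. We write $(a)_r$ for the falling factorial.

### Stanley's polynomials

Let $q\ge3$ be odd. Put $n=q+1$, $M=M_q=2\,q!/(2\pi)^{n}$ and $\eta=(-1)^{(q-1)/2}$. The Ehrhart polynomial of $Q_q$ is
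$$S_q(t)=\sum_{i=1}^{t+1}i^q=\frac{B_n(t+2)-B_n}{n}=\frac{B_n(t)-B_n}{n}+t^q+(1+t)^q.\tag{2}$$
By (1),
$$S_q(t)=\eta M\sum_{r=2,4,\dots,n}(-1)^{r/2}\zeta(n-r)\frac{(2\pi t)^r}{r!}+\frac{t^q}2+(1+t)^q.\tag{3}$$

**Lemma 1.** We have $S_q(t)/M=\eta(\cos2\pi t-1)+R(t)$, where $R^\sharp(x)\le7e^{-q/2}$ for $0\le x\le q/100-1$.

*Proof.* For even $l\ge0$ we have $|\zeta(l)-1|\le3\cdot2^{-l}$. For the terms of the cosine series with $r>n$, use $1\le3\cdot2^{r-n}$. Then (3) gives
$$R^\sharp(x)\le3\cdot2^{-n}e^{4\pi x}+\tfrac32(1+x)^q/M.$$
Since $1/M\le\pi(2\pi e/q)^q$, this is at most $\frac32e^{-0.56q}+\frac{3\pi}2(0.18)^q\le 7e^{-q/2}$. ∎

### Multiplying by linear factors

Let $p=\sum p_rt^r$ and $0\le j<L$. Put $m=L-j$ and $x=j/m$. Then
$$\frac{[t^j]\,(1+t)^{L-1}p(t)}{\binom{L-1}j}=\sum_rp_rw_r,\qquad w_r=\prod_{i=0}^{r-1}\frac{j-i}{m+i}.\tag{4}$$
Note that $0\le w_{r+1}\le xw_r$, so $w_r\le x^r$.

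The next lemma is the classical argument behind Pólya's theorem on positive forms.

**Lemma 2.** Fix a real polynomial $p$ of degree $n$, and put $\tilde p(y)=(1-y)^np(y/(1-y))$. There are polynomials $\tilde p_d$ of degree at most $n$, converging coefficientwise to $\tilde p$ as $d\to\infty$, such that
$$[t^j]\,(1+t)^{d-n}p(t)=\binom dj\tilde p_d(j/d)\qquad(0\le j\le d).$$

*Proof.* Write $p=\sum a_rt^r(1+t)^{n-r}$, so that $\tilde p=\sum a_ry^r$. Take $\tilde p_d(y)=\sum a_r(dy)_r/(d)_r$. ∎

A *negative run* of a polynomial is a maximal interval of indices on which its coefficients are negative.

**Lemma 3.** Multiplication by $1+\lambda t$, with $\lambda>0$, does not increase the number of negative runs. If $f$ has at most one negative run and $\lambda,\lambda'>0$, then the numbers of negative coefficients of $(1+\lambda t)f$ and $(1+\lambda't)f$ differ by at most one.

*Proof.* Every index with a negative coefficient in the product lies in $[\alpha,\beta+1]$ for some negative run $[\alpha,\beta]$ of $f$. All indices in $[\alpha+1,\beta]$ have negative coefficients. This proves the first claim. If $[\alpha,\beta]$ is the only run, only the signs at $\alpha$ and $\beta+1$ affect the count. The coefficient at $\alpha$ is nondecreasing in $\lambda$, and the one at $\beta+1$ is decreasing. ∎

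## 3. Proof of Theorem A

### The lower bound

Choose $q\equiv1\pmod4$ with $25d^{1/3}\le q<25d^{1/3}+4$. Put $L=d-q$ and $P=Q_q\sqcup A_{L-1}$, so that $|P|=d$.

Consider an index $j=L-m$ with $4L^{2/3}\le m<L$. Put $x=j/m$ and $v=L^2/m^3$. Then $1/L\le v\le1/64$ and $1+x=L/m\le q/100$. By (4) and Lemma 1,
$$\frac{c_j(P)}{M\binom{L-1}j}\le\operatorname{Re}H(2\pi\mathrm i)-1+7e^{-q/2},\qquad H(z)=\sum_rw_r\frac{z^r}{r!}.$$

The polynomial $H(z)={}_1F_1(-j;m;-z)$ is a multiple of the Laguerre polynomial $L_j^{(m-1)}(-z)$, so its zeros are real and negative. Write $H(z)=\prod_i(1+y_iz)$ with $y_i>0$. Then
$$\sum y_i=w_1=x,\qquad\sum y_i^2=w_1^2-w_2=\frac{jL}{m^2(m+1)}\le v.$$
For real $u$ we have $|\log(1+\mathrm iu)-\mathrm iu|\le u^2/2$. Hence
$$|H(2\pi\mathrm i)-e^{2\pi\mathrm ix}|\le e^{2\pi^2v}-1\le23.5\,v.$$
Let $\|x\|$ be the distance from $x$ to the nearest integer. For large $d$ we have $7e^{-q/2}\le v/2$, and therefore
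$$\frac{c_j(P)}{M\binom{L-1}j}\le\cos2\pi x-1+24v\le-8\|x\|^2+24v.$$
So $c_j(P)<0$ unless $|L/m-a|\le\sqrt{3v}$ for some integer $a$.

In the exceptional case, $\sqrt{3v}<1/4$ gives $1\le a\le(L^{1/3}+1)/4$ and $L/m\le5a/4$. Consequently
$$\Big|m-\frac La\Big|\le\frac ma\sqrt{3v}=\frac1a\sqrt{3L\cdot\frac Lm}\le2\sqrt{L/a}.$$
The number of exceptional $m$ is thus at most
$$\sum_{1\le a\le(L^{1/3}+1)/4}\big(1+4\sqrt{L/a}\big)\le4L^{2/3}+O(L^{1/3}).$$
There are $4L^{2/3}+O(d^{1/3})$ indices outside the range considered. Hence $E_P$ has at least $d-8d^{2/3}-O(d^{1/3})$ negative coefficients.

### The upper bound

Let $P$ be any $d$-element poset, and write $\Omega=\Omega_P$ and $E=E_P$. We show that $E$ has at least $\frac12\log_2d-5$ positive coefficients.

*Step 1: convexity.* Cutting a chain of $ab$ elements into $a$ blocks of size $b$ gives
$$\Omega(ab)=\sum_f\prod_{i=1}^a\Omega_{f^{-1}(i)}(b),$$
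where $f$ ranges over order-preserving maps $P\to\{1,\dots,a\}$. Every poset $X$ satisfies $\Omega_X(4)\ge\Omega_X(2)^2$, by the injection $(g,h)\mapsto2(g-1)+h$. The Cauchy–Schwarz inequality now gives $\Omega(2a)^2\le\Omega(a)\Omega(4a)$. So
$$\lambda_i=\log_2\big(\Omega(2^{i+1})/\Omega(2^i)\big)$$
is nondecreasing, and
$$\Omega(2^l)\ge2^{\lambda_i(l-i)}\,\Omega(2^i)\qquad(i,l\ge0).\tag{5}$$

*Step 2: growth.* For integers $1\le s\le t$,
$$\binom{s+t+d-1}d\Big/\binom{s+d-1}d=\prod_{u=s}^{s+t-1}\Big(1+\frac du\Big)\ge\Big(1+\frac d{2t}\Big)^t.$$
Since all $h_r\ge0$, it follows that $\Omega(2t)\ge(1+d/(2t))^t\,\Omega(t)$. Thus $\lambda_i\ge6\cdot2^i$ for $1\le i\le I$, where $I=\lfloor\log_2d\rfloor-7$.

*Step 3: Descartes' rule.* For $1\le i\le I$ put $t_i=2^i-1$, $\alpha_i=2^{-i}$ and
$$g_i(t)=E(t_i)\,(t/t_i)^{\lambda_i(1-\alpha_i)}.$$
Let $1\le l\le I$ and $h=l-i$. By (5) and the inequality $u\log(u/w)\ge u-w$,
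$$\log\frac{E(t_l)}{g_i(t_l)}\ge\lambda_i\Big(\alpha_i\log\frac{\alpha_i}{\alpha_l}+(1-\alpha_i)\log\frac{1-\alpha_i}{1-\alpha_l}\Big)\ge\lambda_i\alpha_i\big(h\log2+2^{-h}-1\big).$$
The last bracket is convex in $h$ and vanishes at $0$, so for integers $h$ it is at least $(\log2-\frac12)|h|$. Since $6(\log2-\frac12)>\log3$, we obtain $g_i(t_l)\le3^{-|l-i|}E(t_l)$.

Put $g=\frac76\sum_{i\text{ even}}g_i$. Then $g(t_l)>E(t_l)$ for even $l$, while $g(t_l)\le\frac76\cdot\frac34E(t_l)<E(t_l)$ for odd $l$. So $E-g$ has at least $I-1$ positive zeros.

Descartes' rule of signs holds for real exponents. Hence the coefficients of $E-g$ have at least $I-1$ sign changes, and at least $(I-1)/2$ of them are positive. Each of these comes from a positive coefficient of $E$. Finally, $(I-1)/2\ge\frac12\log_2d-5$. ∎

## 4. Proof of Theorem B

We use disjoint unions of one poset $Q_q$ and chains. The ranges $\ell\ge d^{1/4}$ and $\ell\le d^{1/4}$ are treated separately.

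### 4.1. The range $d^{1/4}\le\ell\le(1-\varepsilon)d$

**Lemma 4.** If $q\ge5$ is prime, then all positive zeros of $S_q$ are simple.

*Proof.* Let $F(x)=B_{q+1}(x)-B_{q+1}$. By the von Staudt–Clausen theorem, $B_l$ is $q$-integral for $l<q-1$, and $qB_{q-1}\equiv-1\pmod q$. So $F$ is monic and $q$-integral, and
$$F\equiv x^{q+1}-\tfrac12x^q-\tfrac12x^2,\qquad F'\equiv x^q-x\pmod q.$$
For $a\in\mathbb F_q$ we have $F(a)=a(a-1)/2$. The greatest common divisor of the two reductions is therefore $x(x-1)$. By Gauss's lemma, $\gcd(F,F')$ has degree at most $2$ over $\mathbb Q$. As $0$ and $1$ are multiple zeros of $F$, there are no others. Now use (2). ∎

Let $\mathbf k=(k_1\ge k_2\ge\cdots)$ be an integer partition. Take a disjoint union of chains in which exactly $k_b$ chains have at least $b$ elements. It has $|\mathbf k|=\sum k_b$ elements and Ehrhart polynomial
$$G_{\mathbf k}(t)=\prod_b(1+t/b)^{k_b}.$$
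For $\tau>0$ put $y_b=\tau/(\tau+b)$ and
$$\mu=\sum k_by_b,\qquad V=\sum k_by_b(1-y_b),\qquad\kappa=\sum k_by_b(1-y_b)(1-2y_b).$$
Then $|\kappa|\le V$ and $\tau\,\partial\mu/\partial\tau=V$. Also $(1+\tau)V\ge\mu\ge\sum_{b\le|\mathbf k|}y_b$, so $V\to\infty$ as $|\mathbf k|\to\infty$.

**Lemma 5.** Fix a real polynomial $p$ and a simple zero $\tau>0$ of $p$. Put
$$A=\tau p'(\tau),\qquad B=A+\tau^2p''(\tau),\qquad z=\mu+\frac B{2A}-\frac\kappa{2V}.$$
As $|\mathbf k|\to\infty$, uniformly for integers $j$ with $j-\mu$ bounded,
$$[t^j]\,pG_{\mathbf k}=\frac{G_{\mathbf k}(\tau)}{\sqrt{2\pi}\,\tau^jV^{3/2}}\big(A(j-z)+o(1)\big).$$

*Proof.* Cauchy's formula gives
$$\frac{\tau^j\,[t^j]\,pG_{\mathbf k}}{G_{\mathbf k}(\tau)}=\frac1{2\pi}\int_{-\pi}^\pi p(\tau e^{\mathrm i\theta})\chi(\theta)\,d\theta,\qquad\chi(\theta)=e^{-\mathrm ij\theta}\prod_b(1-y_b+y_be^{\mathrm i\theta})^{k_b}.$$
Since $|\chi(\theta)|\le e^{-V(1-\cos\theta)}$, the range $|\theta|>V^{-2/5}$ contributes $O(V^{-2})$. On the remaining range, with $u=j-\mu$,
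$$\log\chi=-\mathrm iu\theta-\tfrac12V\theta^2-\tfrac{\mathrm i}6\kappa\theta^3+O(V\theta^4),\qquad p(\tau e^{\mathrm i\theta})=\mathrm iA\theta-\tfrac12B\theta^2+O(|\theta|^3).$$
The real part of the integrand is therefore
$$e^{-V\theta^2/2}\Big((Au-\tfrac12B)\theta^2+\tfrac16A\kappa\theta^4+O\big(|\theta|^3+V|\theta|^5+V^2|\theta|^7\big)\Big).$$
Its integral is $\sqrt{2\pi}\,V^{-3/2}\big(Au-B/2+A\kappa/(2V)\big)+O(V^{-2})$. ∎

*Choice of $q$.* We may assume $\varepsilon<1$. By Lemma 1, $S_q(t)/M_q\to\cos2\pi t-1$ pointwise along $q\equiv1\pmod4$. So we can fix a prime $q\equiv1\pmod4$ such that, for $p=S_q$, the set $\{y\in[0,1]:\tilde p(y)<0\}$ has measure $\rho>1-\varepsilon$.

Both $\tilde p(0)$ and $\tilde p(1)$ are positive. By Lemma 4, $p$ has an even number of positive zeros $\tau_1<\dots<\tau_{2s}$, all simple, and
$$\rho=\sum_i(-1)^i\frac{\tau_i}{1+\tau_i}.$$
By Lemmas 2 and 3, there is $N_0$ such that $pG_{\mathbf k}$ has at most $s$ negative runs whenever $k_1\ge N_0$.

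Let $\mathbf z(\mathbf k)\in\mathbb R^{2s}$ be the vector of the numbers $z$ of Lemma 5 for $\tau_1,\dots,\tau_{2s}$. The gaps between its coordinates tend to infinity with $|\mathbf k|$. Put $\Lambda(\mathbf z)=\sum(-1)^iz_i$.

Suppose that $|\mathbf k|$ is large, $k_1\ge N_0$, and
$$\|\mathbf z(\mathbf k)-\mathbf h\|_\infty\le\tfrac14\quad\text{for some }\mathbf h\in(\mathbb Z+\tfrac12)^{2s}.\tag{6}$$
By Lemma 5, a negative run of $pG_{\mathbf k}$ starts at $h_i+\frac12$ for each odd $i$, and one ends at $h_i-\frac12$ for each even $i$. There are at most $s$ runs. So $pG_{\mathbf k}$ has exactly $\Lambda(\mathbf h)$ negative coefficients. It remains to arrange (6) with $\Lambda(\mathbf h)=\ell$ and $|\mathbf k|=d-q-1$.

*Fine adjustment.* Put $\mathbf y_b=(\tau_i/(\tau_i+b))_{i=1}^{2s}$. Consider the group of vectors $\mathbf y(\delta)=\sum\delta_b\mathbf y_b$, where $\delta$ is a finitely supported integer sequence with sum $0$.

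This group is dense in $\mathbb R^{2s}$. Otherwise, by Kronecker's theorem, some $\xi\ne0$ satisfies $\xi\cdot(\mathbf y_b-\mathbf y_1)\in\mathbb Z$ for all $b$. Since $\mathbf y_b\to0$, this forces $\sum_i\xi_i\tau_i/(\tau_i+b)=0$ for all large $b$. That is impossible, as the poles $-\tau_i$ are distinct.

Fix a finite set $\Delta$ of such sequences so that every point of $[-4s,4s]^{2s}$ is within $1/8$ of some $\mathbf y(\delta)$ with $\delta\in\Delta$. Fix a partition $\mathbf k^0$ such that $\mathbf k^0+\delta$ is a partition with first part at least $N_0$ for every $\delta\in\Delta$. None of these choices depends on $d$ or $\ell$.

*Coarse adjustment.* Put $e=d-q-1-|\mathbf k^0|$ and, with componentwise addition,
$$\mathbf k(N)=\mathbf k^0+(N,0,0,\dots)+(1^{e-N})\qquad(0\le N\le e).$$
The number $\Lambda(\mathbf z(\mathbf k(N)))$ is $O(\log d)$ at $N=0$ and is $\rho d+O(1)$ at $N=e$. It changes by at most $4s$ at each step, since each $\mu$ and each $\kappa/(2V)$ changes by at most $1$. So it is within $2s$ of $\ell$ for some $N$.

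Round $\mathbf z(\mathbf k(N))$ to a nearest point of $(\mathbb Z+\frac12)^{2s}$, and then change the last coordinate by an integer of absolute value at most $3s$. This gives $\mathbf h$ with $\Lambda(\mathbf h)=\ell$ and $\|\mathbf h-\mathbf z(\mathbf k(N))\|_\infty\le4s$.

Adding $\delta\in\Delta$ changes $V$ and $\kappa$ by $O(1)$, so
$$\mathbf z(\mathbf k(N)+\delta)=\mathbf z(\mathbf k(N))+\mathbf y(\delta)+o(1).$$
Hence $\mathbf k=\mathbf k(N)+\delta$ satisfies (6) for a suitable $\delta\in\Delta$.

### 4.2. The range $0\le\ell\le d^{1/4}$

Let $q\equiv3\pmod4$ be maximal with $M=M_q\le d/2$. Then $q\to\infty$, $q=o(\log d)$ and $M=d^{1-o(1)}$. Put
$$p=S_q=\sum_{r=0}^np_rt^r,\qquad L_0=\lceil M/2.1^q\rceil=d^{1-o(1)},\qquad L_1=d-q\ge M.$$

**Lemma 6.** For large $d$, all coefficients of $(1+t)^{L_1-1}p$ are positive. The polynomial $(1+t)^{L_0-1}p$ has exactly one negative run, and its coefficient of $t^j$ is at most $-\binom{L_0-1}j$ when $|j-L_0/2|\le L_0^{1/3}$.

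*Proof.* Since $4\mid n$, the Fourier series of $B_n(x)$ shows that $B_n(x)\ge B_n$ on $[0,1]$. The identity $B_n(x+1)=B_n(x)+nx^q$ extends this to all $x\ge0$. From (2), (3) and $|B_l|\le l!$ we get, for $x\ge0$,
$$p(x)\ge(1+x)^q,\qquad p^\sharp(x)\le2Me^{2\pi x}+2(1+x)^q,\qquad|p_{n-l}|\le3n^lp_n.\tag{7}$$

Let $L\in\{L_0,L_1\}$. If $L-\sqrt L\le j\le L-1+n$, then $\binom{L-1}{j-n+l}\le(2/\sqrt L)^l\binom{L-1}{j-n}$. By (7), the term containing $p_n$ dominates the coefficient of $t^j$ in $(1+t)^{L-1}p$, so that coefficient is positive.

For the other indices we have $m>\sqrt L$ in (4). Write $g(x)=\sum p_rw_r$, where $j=Lx/(1+x)$ and $m=L/(1+x)$.

*Small $x$.* If $x\le1/10$, then (3) and $0\le w_r\le w_2x^{r-2}$ give
$$g(x)\ge1+4\pi^2Mw_2\Big(\frac12-2\sum_{r\ge4}\frac{(2\pi x)^{r-2}}{r!}\Big)>0.$$

*Larger $x$.* If $x\ge1/10$, then $w_r=x^r(1+O(q^2/m))$ for $r\le n$. Hence
$$g(x)=p(x)+O\big(q^2p^\sharp(x)/m\big).$$
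For $x\ge10n$, (7) gives $p^\sharp(x)\le2p(x)$, so $g(x)>0$.

Now fix $x_0\ge1/10$ and let $x_0\le x\le10n$. The function $e^{2\pi x}(1+x)^{-q}$ is log-convex, and for large $q$ its maximum on this interval is at $x_0$. So (7) gives
$$g(x)/p(x)=1+O\Big(q^3\,\frac{1+M(1+x_0)^{-q}}L\Big).$$
The error tends to $0$ for $L=L_1$ and $x_0=1/10$. This proves the first assertion. It also tends to $0$ for $L=L_0$ and $x_0=6/5$.

*The case $L=L_0$ and $1/10\le x\le6/5$.* Regard $g$ as a rational function of $x$. On the complex disc $|x-1|\le0.95$ we have $w_r=x^r(1+O(q^2/L))$. By Lemma 1 and (7), $g/M\to1-\cos2\pi x$ uniformly there. So for large $d$ the function $g$ is positive on $[1/10,4/5]$ and strictly convex on $[4/5,6/5]$. Thus there is at most one negative run.

Finally, let $|j-L/2|\le L^{1/3}$. Then $x=1+O(L^{-2/3})$ and, uniformly for $r\le n$,
$$w_r=x^r\big(1-2r(r-1)/L+o(1/L)\big).$$
Hence $g(x)=p(x)-2x^2p''(x)/L+o(M/L)$. By (2), both $p(1)$ and $p'(1)$ are $O(q2^q)=o(M/L)$. By Lemma 1, $p''=(4\pi^2+o(1))M$ between $1$ and $x$. It follows that $p(x)=o(M/L)$ and
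$$g(x)=-(8\pi^2+o(1))M/L\le-1.\qquad∎$$

Put $f=(1+t)^{L_0-1}p$ and $a=L_1-L_0$. The polynomials
$$F_b=f\cdot(1+t)^{a-b}\binom{t+b}b\qquad(0\le b\le a)$$
are Ehrhart polynomials of $d$-element posets. By Lemma 6, $F_0$ has no negative coefficients. By Lemma 3, the numbers of negative coefficients of $F_{b-1}$ and $F_b$ differ by at most one. It remains to show that $F_a$ has at least $d^{1/4}$ negative coefficients.

Write $\binom{t+a}a=\sum u_it^i$. Then $u_0=1$, all $u_i\ge0$, and $\sum u_i2^i\le d^2$. Every coefficient of $f$ is $O(2^{L_0}d)$ by (7). For $L_0/2\le j\le L_0/2+L_0^{1/3}$, Lemma 6 therefore gives
$$[t^j]F_a\le-\binom{L_0-1}j+O\big(2^{L_0}d^3\,2^{-L_0^{1/3}}\big)<0,$$
because the binomial coefficient has order $2^{L_0}/\sqrt{L_0}$. There are more than $d^{1/4}$ such $j$. This proves Theorem B. ∎

## 5. Proof of Theorem C

We construct posets whose Ehrhart polynomials change sign near a prescribed real number.

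**Lemma 7.** Let $0<\tau<T$ and $\delta=1/(4T+8)$. There is a sequence of posets whose Ehrhart polynomials, multiplied by suitable positive constants, converge pointwise on $[0,T]$ to
$$\sin(\pi t)\,\sin(\pi\delta(t-\tau)).$$

*Proof.* Let $\mathcal B$ be the linear functional $x^l\mapsto B_l$. Since $\mathcal B[(x+u)^l]=B_l(u)$, every polynomial $f$ satisfies
$$\sum_{x=0}^tf(x)=\int_0^{t+1}\mathcal B[f(x+u)]\,du.\tag{8}$$

We claim that, as $D\to\infty$ with $D\equiv1\pmod4$,
$$\frac{(2\pi)^D}{2\,D!}\,\mathcal B\Big[\prod_{i=1}^D(x+\alpha_i)\Big]=-\sin2\pi\bar\alpha+o(1),\tag{9}$$
uniformly for $\alpha_i$ in a fixed interval $[-K,K]$. Here $\bar\alpha$ is the mean of the $\alpha_i$.

Indeed, by (1), the numbers $\beta_l=(2\pi)^lB_l/(2\,l!)$ are bounded and equal $-\cos(\pi l/2)+o(1)$. The left side of (9) is
$$\sum_r\beta_{D-r}(2\pi)^r\frac{e_r(\alpha)}{(D)_r},$$
where $e_r$ is the elementary symmetric polynomial. We have $|e_r(\alpha)|/(D)_r\le K^r/r!$, and for fixed $r$ we have $e_r(\alpha)/(D)_r=\bar\alpha^r/r!+O(1/D)$. Dominated convergence gives (9).

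Now take one central element. Below it put a disjoint union of $a$ single elements and $b$ two-element chains. Above it put an antichain of $c$ elements, with $c$ even. Summing over the value of the central element shows that the Ehrhart polynomial is
$$2^{-b}\sum_{x=0}^t(x+1)^{a+b}(x+2)^b(x-t-1)^c.$$
Rewrite this by (8). The result is a polynomial identity in $t$, so it holds for all real $t$.

Let $D=a+2b+c\to\infty$ with $D\equiv1\pmod4$ and
$$b/D\to\delta(\tau+2)/2,\qquad c/D\to(1+\delta)/2.$$
This is possible because $\delta(\tau+2)+(1+\delta)/2<1$. The relevant mean is
$$\bar\alpha=u+1+\frac bD-(t+2)\frac cD\ \longrightarrow\ u-\frac t2+\frac{\delta(\tau-t)}2.$$
By (9), the rescaled Ehrhart polynomials converge to
$$-\int_0^{t+1}\sin\big(2\pi u-\pi t+\pi\delta(\tau-t)\big)\,du=\frac1\pi\sin(\pi t)\sin(\pi\delta(t-\tau)).\qquad∎$$

To prove Theorem C, change $U$ by a set of measure less than $\varepsilon/4$ so that $U=\bigcup_{i=1}^s[y_{2i-1},y_{2i}]$ with $0<y_1<\dots<y_{2s}<1$. Put $\tau_i=y_i/(1-y_i)$, and choose $T>\tau_{2s}$ with $1/(1+T)<\varepsilon/4$.

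Take disjoint unions of the posets of Lemma 7 for $\tau_1,\dots,\tau_{2s}$. Their rescaled Ehrhart polynomials converge on $[0,T]$ to
$$\sin^{2s}(\pi t)\prod_{i=1}^{2s}\sin(\pi\delta(t-\tau_i)).$$
Away from the integers, this function has the sign of $\prod_i(t-\tau_i)$.

So there is a fixed poset $R$ such that, for $p=E_R$, the polynomial $\tilde p$ is negative on $U$ and positive off $U$, apart from a subset of $[0,1]$ of measure less than $\varepsilon/2$. This exceptional set is a finite union of intervals. By Lemma 2, the poset $P=R\sqcup A_{d-|R|}$ has the required signs for large $d$. ∎

## 6. Proof of Theorem D

### 6.1. The six highest coefficients

For a nonempty poset $X$ put $\phi(X)=[t]\,\Omega_X(t)$. A *layering* of $P$ is an ordered partition $(X_1,\dots,X_j)$ into nonempty blocks such that each $X_1\cup\dots\cup X_i$ is an order ideal. Its *weight* is $\prod\phi(X_i)$ and its *excess* is $\sum(|X_i|-1)$. Let $W_i(P)$ be the total weight of the layerings of excess $i$. Then
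$$W_i(P)=(d-i)!\,[t^{d-i}]\,\Omega_P(t).\tag{10}$$

This formula is due to Shareshian, Wright and Zhao [SWZ]. The idea of deducing positivity from the linear terms $\phi$ appears in [FMP]. To see (10), let $Z$ be the zeta function of the lattice of order ideals. Then $Z^t(I,J)=\Omega_{J\setminus I}(t)$. Expanding $Z^t=\exp(t\log Z)$ gives first $(\log Z)(I,J)=\phi(J\setminus I)$, and then (10).

Since $E_P(t)=\Omega_P(t+1)$,
$$(d-k)!\,c_{d-k}(P)=\sum_{i=0}^k\frac{W_i(P)}{(k-i)!}.\tag{11}$$
We must show that for $k\le5$ the terms with $i\ge1$ have nonnegative sum.

**Lemma 8.**

1. If $|X|\le4$, then $\phi(X)\ge0$.
2. If $|X|=5$, then $\phi(X)\ge-W_2(X)/18$.
3. If $|X|=6$, then $\phi(X)\ge-W_3(X)/6-W_1(X)/120$.

*Proof.* Write $\Omega=\Omega_X=\sum\omega_it^i$. We have $\Omega(1)=1$ and $|\Omega(-1)|\le1$. So $\omega_1+\omega_3+\omega_5+\cdots\ge0$, which gives part 3.

If $X$ is disconnected, then $t^2$ divides $\Omega$, so $\phi(X)=0$. This gives part 1 in that case. It also gives part 2, since part 1 implies $W_2\ge0$. Now let $X$ be connected with $|X|\ge2$. Then $\Omega(-1)=0$, so the odd coefficients sum to $1/2$. Recall that $\Omega(2)$ is the number of antichains of $X$.

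For $|X|=2$ we get $\omega_1=1/2$. For $|X|=3$ the volume $\omega_3$ is at most $1/2$, so $\omega_1\ge0$. For $|X|=4$ we get
$$12\omega_1=8-\Omega(2)+\Omega(-2),\qquad\Omega(-2)\ge0.$$
There are at most three incomparable pairs. So $\Omega(2)\le8$ unless $X$ has a three-element antichain. In that case $X$ is $Q_3$ or its dual, with $\Omega(2)=9$ and $\Omega(-2)=1$. This proves part 1.

For $|X|=5$ we have $h_4=0$ and $h_1=\Omega(2)-6$. Expanding the binomial coefficients gives
$$120(3\omega_1+\omega_3)=107-13(h_1+h_3)+7h_2.$$
Part 2 says that this is nonnegative.

Suppose $X$ has a three-element chain. Then $h_3=-\Omega(-2)=0$. There are $16$ subsets that meet the chain at most once, and by connectedness at least two of them are not antichains. So $h_1\le8$, and the expression is positive.

Otherwise all maximal chains have two elements. Then $h_3=1$ and $h_2=h_1$, so the expression equals $94-6h_1$. There are at most $6,7,2$ antichains of sizes $2,3,4$ respectively. So $\Omega(2)\le21$ and $h_1\le15$, and the expression is again positive. ∎

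By part 1, every layering of $P$ of excess at most $3$ has nonnegative weight. This settles $k\le3$.

A layering of excess $4$ or $5$ has at most one block $X$ with five or more elements. Apply Lemma 8 to that block, and expand each $W_i(X)$ as a sum over layerings of $X$. This bounds the weight from below by a negative combination of weights of finer layerings of $P$, all of excess at most $3$. We count how often each finer layering occurs.

For $W_4$, a layering of excess $2$ occurs once for each three consecutive blocks that contain all its nonsingleton blocks. This happens at most three times, so
$$W_4\ge-W_2/6.$$

For $W_5$, a layering of excess $1$ occurs at most five times, each with factor $-1/120$. A layering of excess $3$ occurs with total factor $-(N_6/6+N_5/18)$. Here $N_r$ is the number of triples of consecutive blocks with $r$ elements in total. The possibilities are:

| sizes of the nonsingleton blocks | $N_6\le$ | $N_5\le$ | $N_6/6+N_5/18\le$ |
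|---|---|---|---|
| $4$ | $3$ | $0$ | $1/2$ |
| $3,2$ | $2$ | $3$ | $1/2$ |
| $2,2,2$ | $1$ | $4$ | $7/18$ |

Hence
$$W_5\ge-W_1/24-W_3/2.$$
Substituting these two bounds into (11) for $k=4,5$ gives $(d-k)!\,c_{d-k}\ge W_0/k!$. Since $W_0=d!\,c_d$, this proves (a).

### 6.2. Negative coefficients for $k\ge14$

Let $P$ be the ordinal sum of antichains of sizes $m$ and $n=d-m$. These posets were used in [LT] for $d\le20$. Conditioning on the largest value taken on the lower antichain gives
$$E_P(t)=\sum_{x=0}^t\big((x+1)^m-x^m\big)(t+1-x)^n.$$
Put $\gamma_l=B_l/l$. Differentiating the expansion of $1/(e^s-1)$ gives, for small $s>0$,
$$T_i(s):=\sum_{x\ge1}x^ie^{-sx}=\frac{i!}{s^{i+1}}+(-1)^i\sum_{h\ge0}\gamma_{h+i+1}\frac{s^h}{h!}.$$
We have $\sum_{t\ge0}E_P(t)e^{-st}=K_m(s)T_n(s)$, where
$$K_m=(e^{2s}-e^s)T_m=e^s+2^m-1+\sum_{r=1}^m\binom mr(2^r-1)T_{m-r}.$$
Near $0$ we have $K_m=m!\,s^{-m}(1+\frac32s+\cdots)$.

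The coefficient of $s^{-j-1}$ in $K_mT_n$ is $j!\,c_j(P)$. For $j=d-k\ge1$ and $k>m$, separating the pole of $T_n$ from its regular part gives
$$j!\,c_j(P)=\frac{n!}{(k-m)!}\,\sigma_m(k)+\theta,\qquad\sigma_m(k)=1+\sum_{r=1}^m(-1)^{m-r}\binom mr(2^r-1)\gamma_{k+1-r}.$$
The contribution $\theta$ of the regular part is
$$\theta=\begin{cases}0&\text{if }j\ge m,\\ (-1)^{k-1}m!\,\gamma_k&\text{if }j=m-1,\\ (-1)^km!\,(\gamma_k+\frac32\gamma_{k-1})&\text{if }j=m-2.\end{cases}$$

We have $\gamma_l=0$ for odd $l\ge3$, and
$$\gamma_8=-\tfrac1{240},\quad\gamma_{10}=\tfrac1{132},\quad\gamma_{12}=-\tfrac{691}{32760},\quad\gamma_{14}=\tfrac1{12},\quad\gamma_{16}=-\tfrac{3617}{8160},\quad\gamma_{18}=\tfrac{43867}{14364}.$$
By (1), for even $l\ge16$ the signs of $\gamma_l$ alternate and $|\gamma_l|$ increases. Choose $m$ as follows.

| $k$ | $m$ | $\sigma_m(k)$ |
|---|---|---|
| $14$ | $8$ | $1-8\gamma_{14}-392\gamma_{12}-1736\gamma_{10}-1016\gamma_8<-0.3$ |
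| $15$ | $8$ | $1+84\gamma_{14}+1050\gamma_{12}+1764\gamma_{10}+255\gamma_8<-1.8$ |
| $16$ | $6$ | $1-6\gamma_{16}-140\gamma_{14}-186\gamma_{12}<-4$ |
| $17,21,25,\dots$ | $2$ | $1+3\gamma_{k-1}<0$ |
| $18,22,26,\dots$ | $2$ | $1-2\gamma_k<0$ |
| $19,23,27,\dots$ | $3$ | $1-9\gamma_{k-1}<0$ |
| $20,24,28,\dots$ | $1$ | $1+\gamma_k<0$ |

The last row is the case treated in [LT]. In the first three rows, $d\ge22$ gives $\theta=0$. In the other rows $j\ge1\ge m-2$, and the formula for $\theta$ gives $\theta\le0$. Hence $c_{d-k}(P)<0$ in every case, which proves (b). ∎

## 7. What remains open

Theorem A places $d-\nu(d)$ between constant multiples of $\log d$ and $d^{2/3}$. I do not know its true order. Theorem D does not decide whether $c_{d-k}$ can be negative for all large $d$ when $6\le k\le13$. For $k=13$ it can be negative when $d=14$ [LT].

## References

[CLNP] F. Castillo, Fu Liu, B. Nill, A. Paffenholz, *Smooth polytopes with negative Ehrhart coefficients*, arXiv:1704.05532.

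[EC1] R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., Cambridge University Press, 2012.

[FMP] L. Ferroni, A. H. Morales, G. Panova, *Skew shapes, Ehrhart positivity and beyond*, arXiv:2503.16403.

[HHTY] T. Hibi, A. Higashitani, A. Tsuchiya, K. Yoshida, *Ehrhart polynomials with negative coefficients*, Graphs Combin. 35 (2019), 363–371.

[LT] Fu Liu, A. Tsuchiya, *Stanley's non-Ehrhart-positive order polytopes*, arXiv:1806.08403.

[LTX1] Feihu Liu, S. Tao, G. Xin, *Explicit construction of polytopes whose Ehrhart polynomials realize any given sign pattern*, arXiv:2605.23544.

[LTX2] Feihu Liu, S. Tao, G. Xin, *Ehrhart theory of the join of two lattice polytopes*, arXiv:2606.18794.

[LXZ] Feihu Liu, G. Xin, Z. Zhang, *Order polytopes of dimension ≤ 13 are Ehrhart positive*, arXiv:2412.07164.

[St86] R. P. Stanley, *Two poset polytopes*, Discrete Comput. Geom. 1 (1986), 9–23.

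[SWZ] J. Shareshian, D. Wright, W. Zhao, *A new approach to order polynomials of labeled posets and their generalizations*, arXiv preprint, 2003.
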